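\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tr}{{\mathtt r}}
\allowdisplaybreaks

\begin{document}

\title[NLS With Quasi-Periodic Initial Data via Majorants]{Existence, Uniqueness and Asymptotic Dynamics of the Standard NLS With Quasi-Periodic Initial Data:\\ A Short Proof by Majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik, Li and Xu on the nonlinear Schr\"odinger equation with quasi-periodic initial data whose Fourier coefficients decay polynomially. Each Fourier coefficient of the solution is written as a power series, which is dominated term by term by a binomial series. Existence, decay, the explicit lifespan and the weakly nonlinear asymptotics all follow from this one inequality, and uniqueness follows from one integration by parts. No trees, Banach algebras or fixed point theorems are used. The argument also yields a longer lifespan and no loss of decay, under a weaker hypothesis on the data.
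\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the standard nonlinear Schr\"odinger equation
\begin{align}\label{cnls}
\tag{cNLS}\ii\partial_tu+\partial_x^2u+\lambda|u|^{2p}u=0,\qquad 1\leq p\in\mathbb N,\quad 0\neq\lambda\in\bR,
\end{align}
with the quasi-periodic initial data
\begin{align}\label{id}
u(0,x)=\sum_{n\in\bZ^\nu}c(n)e^{\ii\langle n\rangle x},\qquad x\in\bR.
\end{align}
We write $\langle n\rangle=n\cdot\omega$, where $\omega\in\bR^\nu$ is a fixed rationally independent vector, and we put $|n|=\sum_j|n_j|$ and $P=2p+1$. We look for solutions of the form
\begin{align}\label{ses}
u(t,x)=\sum_{n\in\bZ^\nu}c(t,n)e^{\ii\langle n\rangle x}.
\end{align}

Three lines of earlier work form the background.

The first is combinatorial. Motivated by Deift's conjecture on almost periodic solutions of KdV, Damanik and Goldstein \cite{DG16} constructed quasi-periodic solutions of that equation by expanding the Picard iterates over trees. Damanik, Li and Xu carried this method over to \eqref{cnls}. To state their result, let
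\begin{align}\label{t0}
\mathfrak b(s;\nu)=1+\sum_{j=1}^{\nu}\binom{\nu}{j}2^jj^{-s}\zeta(s/j)^j\quad(s>\nu),\qquad
t_0=\frac{(2p)^{2p}}{A\,\mathfrak b(\tr/2;\nu)^{2p}P^P}.
\end{align}

\begin{theoA}[{\cite[Theorem 3.1]{DLX24}}]
Let $2\leq\nu<\tr/4$ and $|c(n)|\leq A^{1/2p}(1+|n|)^{-\tr}$. For $\lambda=\pm1$, the problem \eqref{cnls}--\eqref{id} has a classical solution \eqref{ses} on $[0,t_0]\times\bR$, and hence up to any assigned time $T\leq t_0$. It satisfies $|c(t,n)|\lesssim(1+|n|)^{-\tr/2}$ uniformly in $t$, and it is the only solution \eqref{ses} with this decay. For $\lambda=\epsilon\to0$ and $t=|\epsilon|^{-1+\eta}$, where $\eta>0$ is small, its difference from the linear solution tends to zero in $L^\infty$ and in $H^s$ for $s<\tr/4-\nu/2$.
\end{theoA}

The second is functional analytic. Oh \cite{Oh15} solved \eqref{cnls} by a contraction in the Wiener algebra of almost periodic functions, and Papenburg \cite{Pap24} did so in weighted Wiener algebras. This route, with the weight $(1+|n|)^{\tr/2}$, is the shortest way to Theorem A that we know from the literature. Weighted $\ell^\infty$ spaces have been used more recently by Xu and Li \cite{XL26} for the cubic NLS, and by Wan, Wu and Zhang \cite{WWZ26}, who showed that polynomial decay of rate $\tr>\nu+2$ is preserved by the improved Boussinesq equation.

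The third is the expansion of solutions of NLS in powers of the data; see Christ \cite{Chr07}, Bejenaru and Tao \cite{BT06}, and Kishimoto \cite{Kis19}. Our proof belongs to this line.

\medskip
{\bf Hypothesis.}\quad We assume that $\nu\geq1$ and that, for some $A>0$ and $\tr>\nu+2$,
\begin{align}\label{pd}
|c(n)|\leq w(n):=A^{1/2p}(1+|n|)^{-\tr},\qquad n\in\bZ^\nu.
\end{align}
We set $M=\sum_nw(n)<\infty$. The hypothesis of Theorem A is a special case.

\medskip
{\bf Main Results.}\quad We construct a solution for $2p|\lambda|M^{2p}t<1$ and show that
\[
|c(t,n)-e^{-\ii\langle n\rangle^2t}c(n)|\leq\Phi(2p|\lambda|M^{2p}t)\,w(n),
\]
where $\Phi$ is an explicit power series with $\Phi(0)=0$. Together with a short uniqueness argument, this gives every part of Theorem A in a stronger form; see Theorem \ref{main}.

\begin{rema}
(a)~The contraction argument requires a complete weighted algebra, the Duhamel operator on continuous curves in it, an invariant ball, and a Lipschitz estimate on that ball. Further steps then show that an arbitrary classical solution satisfies the integral equation, and extend uniqueness beyond the ball. None of these steps occurs below. The existence proof is one induction on inequalities between numbers, followed by the pigeonhole principle, and it never estimates the difference of two iterates. The uniqueness proof does not use Fourier series.

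(b)~The individual tools are known. The method of majorants is Cauchy's, and pointwise majorants for Fourier transforms appear, for instance, in \cite{LS97}. The recursions \eqref{ck} and \eqref{ak} are, up to normalization, those of \cite[Section 3]{Kis19}, where they are used to bound Banach algebra norms. Lemma \ref{conv} is the largest-summand estimate familiar from sums of heavy-tailed random variables; its case $d=2$, with the same constant, is used in \cite{WWZ26}. Our uniqueness argument is the one that Kotani, Wang, Xu and Zhang \cite[Lemma 38]{KWXZ26} give for $p=1$, written with a compactly supported cutoff.

(c)~What shortens the proof is the order of the estimates. We leave the convolution powers of $w$ unestimated during the induction, which then closes with an identity. Decay is extracted only once, at the end. This costs a factor that is polynomial in the degree, so it does not affect the radius of convergence.
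\end{rema}

{\bf Outline of Proof.}\quad The two rows of the following diagram are independent.
\[
\xymatrix@C=3.6em@R=1.6em{
\boxed{\text{Power series}}\ar[r]^-{\text{induction}}&
\boxed{\text{Binomial majorant}}\ar[r]^-{\text{pigeonhole}}&
\boxed{\substack{\text{Existence, decay,}\\[0.5mm]\text{asymptotics}}}\\
\boxed{\text{Localized mass}}\ar[rr]^-{\text{integration by parts}}&&\boxed{\text{Uniqueness}}
}
\]

\section{Preliminaries}

\subsection{Quasi-Periodic Functions and Some Notation}

For summable sequences on $\bZ^\nu$, multiplying the functions $\sum_nf(n)e^{\ii\langle n\rangle x}$ corresponds to convolving their coefficients, and conjugation corresponds to $\tilde f(n)=\overline{f(-n)}$. Put
\[
\cN(f_1,\dots,f_P)=f_1*\tilde f_2*f_3*\cdots*\tilde f_{P-1}*f_P,\qquad \cN(f)=\cN(f,\dots,f).
\]
If $u$ has coefficients $f$, then $|u|^{2p}u$ has coefficients $\cN(f)$. If $|f_j|\leq g_j$, where the $g_j$ are \emph{even} and summable, then also $|\tilde f_j|\leq g_j$, so that
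\begin{align}\label{dom}
|\cN(f_1,\dots,f_P)|\leq g_1*\cdots*g_P\quad\text{pointwise on }\bZ^\nu.
\end{align}
The right-hand side is again even and summable.

A {\bf classical solution} is a function $u$ that satisfies \eqref{cnls} pointwise and for which $u$, $\partial_tu$, $\partial_xu$, $\partial_x^2u$ are continuous. For $s\geq0$, the Sobolev norm of a quasi-periodic function with coefficients $f$ is $\big(\sum_n(1+\langle n\rangle^2)^s|f(n)|^2\big)^{1/2}$. It dominates each of the quantities $\|\langle n\rangle^mf(n)\|_{\ell^2}$, $0\leq m\leq s$, from which the $H^s$ norm of \cite{DLX24} is built.

\subsection{Convolution Powers}

Let $w^{*d}$ be the convolution of $d$ copies of $w$.

\begin{lemm}\label{conv}
For all $d\geq1$ and $n\in\bZ^\nu$, we have $w^{*d}(n)\leq d^{\tr+1}M^{d-1}w(n)$.
\end{lemm}

\begin{proof}
If $n_1+\cdots+n_d=n$, then $|n_j|\geq|n|/d$ for some $j$, and so $w(n_j)\leq d^{\tr}w(n)$. There are $d$ choices of $j$. For each of them, the other $d-1$ variables determine $n_j$, and summing over these variables contributes at most $M^{d-1}$.
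\end{proof}

\section{cNLS}

Define
\[
T_\lambda=\frac1{2p|\lambda|M^{2p}},\qquad
\Phi(\tau)=\sum_{k\geq1}(2pk+1)^{\tr+1}\tau^k\quad(0\leq\tau<1),
\]
and let $u_{\rm linear}$ be the function \eqref{ses} with coefficients $e^{-\ii\langle n\rangle^2t}c(n)$.

\begin{theo}[cNLS]\label{main}
Assume \eqref{pd}. Then the following statements hold.
\begin{enumerate}
\item (Existence)~The problem \eqref{cnls}--\eqref{id} has a solution $u$ of the form \eqref{ses} on $[0,T_\lambda)\times\bR$.
\item (Decay and smoothness)~This solution is classical, and
\begin{align}\label{key}
|c(t,n)-e^{-\ii\langle n\rangle^2t}c(n)|\leq\Phi(t/T_\lambda)\,w(n).
\end{align}
In particular, $|c(t,n)|\lesssim(1+|n|)^{-\tr}$ uniformly on $[0,T]$ for each $T<T_\lambda$.
\item (Uniqueness)~For $T<T_\lambda$, it is the only classical solution on $[0,T]\times\bR$ that is bounded together with its $x$-derivative.
\item (Up to the assigned time horizon)~If $2\leq\nu<\tr/4$ and $\lambda=\pm1$, then $t_0<T_\lambda$. Thus (1)--(3) hold on $[0,T]$ whenever $T\leq t_0$.
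\item (Asymptotic dynamics)~Let $u^\epsilon$ be the solution for $\lambda=\epsilon$, and let $0\leq s<\tr-\nu/2$. There is a constant $C$, independent of $\epsilon$ and $t$, such that
\[
\|(u^\epsilon-u_{\rm linear})(t)\|_{L^\infty}+\|(u^\epsilon-u_{\rm linear})(t)\|_{H^s}\leq C|\epsilon|t,\qquad 0\leq t\leq T_\epsilon/2.
\]
In particular, for $\eta>0$ both norms tend to zero at $t=|\epsilon|^{-1+\eta}$ as $\epsilon\to0$.
\end{enumerate}
\end{theo}

\subsection{Infinite-Dimensional ODEs and Power Series}

In terms of the coefficients, the Cauchy problem reads
\begin{align}\label{ode}
\partial_tc(t,n)=-\ii\langle n\rangle^2c(t,n)+\ii\lambda\,\cN(c(t))(n),\qquad c(0,n)=c(n),
\end{align}
or, in integral form,
\begin{align}\label{ie}
c(t,n)=e^{-\ii\langle n\rangle^2t}c(n)+\ii\lambda\int_0^te^{-\ii\langle n\rangle^2(t-t')}\cN(c(t'))(n)\dd t'.
\end{align}
Sorting by powers of $\lambda$ leads us to define $c_0(t,n)=e^{-\ii\langle n\rangle^2t}c(n)$ and, for $k\geq0$,
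\begin{align}\label{ck}
c_{k+1}(t,n)=\ii\lambda\int_0^te^{-\ii\langle n\rangle^2(t-t')}\sum_{k_1+\cdots+k_P=k}\cN\big(c_{k_1}(t'),\dots,c_{k_P}(t')\big)(n)\dd t',
\end{align}
where the $k_j$ are nonnegative integers. We will show that $\sum_kc_k$ solves \eqref{ie}.

\subsection{The Power Series is Dominated by a Binomial Series}

Let
\[
y(z)=(1-z)^{-1/2p}=\sum_{k\geq0}a_kz^k,\qquad a_k=\prod_{j=1}^k\frac{j-1+\frac1{2p}}{j}\in(0,1].
\]
Comparing coefficients in the identity $y^P=2p\,y'$ gives
\begin{align}\label{ak}
\sum_{k_1+\cdots+k_P=k}a_{k_1}\cdots a_{k_P}=2p(k+1)a_{k+1}.
\end{align}

\begin{lemm}\label{maj}
Each $c_k(t,n)$ is well defined and continuous in $t\geq0$, and
\[
|c_k(t,n)|\leq a_k(2p|\lambda|t)^k\,w^{*(2pk+1)}(n).
\]
\end{lemm}

\begin{proof}
For $k=0$ this is \eqref{pd}. Suppose it holds up to $k$. If $k_1+\cdots+k_P=k$, then $\sum_j(2pk_j+1)=2p(k+1)+1$. Since all convolution powers of $w$ are even, \eqref{dom} and \eqref{ak} bound the integrand in \eqref{ck} by
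\[
2p(k+1)a_{k+1}\,(2p|\lambda|t')^k\,w^{*(2p(k+1)+1)}(n).
\]
The integrand is also continuous, because the sums defining it converge locally uniformly in $t'$. Multiplying by $|\lambda|$ and integrating over $[0,t]$ gives the claim for $k+1$.
\end{proof}

\subsection{Existence and Convergence}\label{exi}

Lemmas \ref{maj} and \ref{conv}, together with $a_k\leq1$, give
\begin{align}\label{geo}
|c_k(t,n)|\leq(2pk+1)^{\tr+1}(t/T_\lambda)^k\,w(n).
\end{align}
Fix $T<T_\lambda$. Then $c(t,n):=\sum_{k\geq0}c_k(t,n)$ converges uniformly on $[0,T]$, and summing \eqref{geo} over $k\geq1$ proves \eqref{key}.

Next consider the sum of $\cN(c_{k_1}(t'),\dots,c_{k_P}(t'))(n)$ over all $k_1,\dots,k_P\geq0$, with the convolutions written out. By \eqref{geo}, for $t'\in[0,T]$ it is dominated term by term by a fixed series with sum $(1+\Phi(T/T_\lambda))^Pw^{*P}(n)$. We may therefore add the identities \eqref{ck} under the integral sign. As $\cN$ is additive in each argument, the result is \eqref{ie}.

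Parts (1) and (2) now follow from the next lemma with $\rho=\tr$.

\begin{lemm}\label{reg}
Let $c(t,n)$ be continuous in $t$ and satisfy \eqref{ie} on $[0,T]$. Suppose that $|c(t,n)|\leq g(n):=B(1+|n|)^{-\rho}$ with $\rho>\nu+2$. Then \eqref{ses} is a classical solution, and $u$ and $\partial_xu$ are bounded.
\end{lemm}

\begin{proof}
The function $\cN(c(t))(n)$ is continuous in $t$ and bounded by $g^{*P}(n)$, so \eqref{ie} implies \eqref{ode}. The termwise series for $u$, $\partial_xu$, $\partial_x^2u$ and $\partial_tu$ are all dominated by $(1+\langle n\rangle^2)g(n)+|\lambda|g^{*P}(n)$, which is summable because $|\langle n\rangle|\leq|\omega||n|$. Hence they converge uniformly. Multiplying \eqref{ode} by $e^{\ii\langle n\rangle x}$ and summing over $n$ gives \eqref{cnls}.
\end{proof}

\subsection{Uniqueness}

Let $u$ and $v$ be classical solutions on $[0,T]\times\bR$ with the same initial data, and suppose that $|u|,|v|,|\partial_xu|,|\partial_xv|\leq R$. Put $z=u-v$. Replacing one factor at a time shows that $\big||u|^{2p}u-|v|^{2p}v\big|\leq PR^{2p}|z|$. With $K=2|\lambda|PR^{2p}$, the equation therefore gives
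\[
\partial_t|z|^2\leq-2\partial_x\operatorname{Im}(\bar z\,\partial_xz)+K|z|^2.
\]
Let $\chi(x)=\max\{1-|x|/L,0\}$, so that $\int(\chi')^2\dd x=2/L$, and let $E(t)=\int\chi^2|z|^2\dd x$. Integrating by parts and using $4\alpha\beta\leq2\alpha^2+2\beta^2$, we find
\[
E'\leq KE+4\int\chi|z|\,|\chi'||\partial_xz|\dd x\leq(K+2)E+\frac{16R^2}{L}.
\]
Since $E(0)=0$, it follows that $E(t)\leq16R^2te^{(K+2)t}/L$. As $L\to\infty$, the cutoff $\chi$ increases to $1$, so $\int|z(t,x)|^2\dd x=0$. This proves (3).

The uniqueness class of Theorem A is covered, since there $\tr/2>2\nu\geq\nu+2$. Indeed, a classical solution \eqref{ses} with decay rate $\tr/2$ has bounded $u$ and $\partial_xu$, and a solution of \eqref{ie} with that decay rate is classical by Lemma \ref{reg}.

\subsection{Asymptotic Dynamics}

Let $\lambda=\epsilon$. Summing \eqref{key} over $n$ gives
\begin{align*}
\|(u^\epsilon-u_{\rm linear})(t)\|_{L^\infty}&\leq\Phi(t/T_\epsilon)\,M,\\
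\|(u^\epsilon-u_{\rm linear})(t)\|_{H^s}&\leq\Phi(t/T_\epsilon)\Big(\sum_n(1+\langle n\rangle^2)^sw(n)^2\Big)^{1/2}.
\end{align*}
The last sum is finite because $2\tr-2s>\nu$. Moreover, $\Phi(\tau)\leq2\Phi(1/2)\tau$ for $\tau\leq1/2$, and $t/T_\epsilon=2pM^{2p}|\epsilon|t$. This proves the estimate in (5). For $t=|\epsilon|^{-1+\eta}$ we have $t/T_\epsilon=2pM^{2p}|\epsilon|^\eta\to0$, so the estimate applies for small $\epsilon$ and yields the stated limits.

The remaining part (4) is a comparison of constants, carried out in Lemma \ref{time}. With it, Theorem \ref{main} and hence Theorem A are proved.

\subsection{Corollary and Remark}

\begin{coro}
If $|c(n)|\leq e^{-\kappa|n|}w(n)$ for some $\kappa>0$, then
\[
|c(t,n)|\leq(1+\Phi(t/T_\lambda))\,e^{-\kappa|n|}w(n),\qquad 0\leq t<T_\lambda.
\]
\end{coro}

\begin{proof}
Lemma \ref{maj} holds for every even summable majorant of the data, in particular for $W(n)=e^{-\kappa|n|}w(n)$. The triangle inequality gives $W^{*d}(n)\leq e^{-\kappa|n|}w^{*d}(n)$, so \eqref{geo} holds with the extra factor $e^{-\kappa|n|}$.
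\end{proof}

\begin{rema}
The rate in (5) cannot be improved, and $\eta=0$ is not allowed. For the initial data $u(0,x)\equiv1$ we have $u^\epsilon=e^{\ii\epsilon t}$ and $u_{\rm linear}=1$, and their distance is $2|\sin(\epsilon t/2)|$.
\end{rema}

\section{Appendix}

\begin{lemm}[Comparison of the lifespans]\label{time}
If $2\leq\nu<\tr/4$ and $\lambda=\pm1$, then $t_0<T_\lambda$.
\end{lemm}

\begin{proof}
At most $(2m+1)^\nu\leq(1+m)^{2\nu}$ points $n\in\bZ^\nu$ have $|n|=m$. Since $\tr-2\nu>4$,
\[
H:=\sum_{n\in\bZ^\nu}(1+|n|)^{-\tr}\leq\sum_{m\geq0}(1+m)^{2\nu-\tr}\leq\zeta(4)<2.
\]
Keeping only the term $j=1$ of the sum in \eqref{t0} gives $\mathfrak b(\tr/2;\nu)\geq1+2\nu\geq5$. As $M^{2p}=AH^{2p}$, we conclude that
\[
\frac{t_0}{T_\lambda}=\Big(\frac{H}{\mathfrak b(\tr/2;\nu)}\Big)^{2p}\Big(\frac{2p}{P}\Big)^P<1.\qedhere
\]
\end{proof}

\end{document}
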